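\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assum}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HO}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Small ball probabilities for exclusion processes]{Small ball probabilities for exclusion processes and universality of the stochastic heat equation constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider reversible exclusion processes on $\Z$ with arbitrary positive local rates, gradient or not. We find the exact exponential rate of the probability that the height function keeps a small H\"older semi-norm, or a small sup norm, throughout a large space-time window. The rate is the small ball constant of the linear stochastic heat equation, multiplied by an explicit function of the diffusion coefficient and the compressibility. This is a space-time analogue of the small deviation theorem of Chung and Mogul'skii for random walks. We also prove a support theorem around time-independent macroscopic profiles. It shows that the hydrodynamic large deviation lower bound holds in tubes of width much larger than $N^{1/3}$, and it gives the exact correction at and below that width.
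\end{abstract}
\maketitle

\section{Introduction and main results}

We consider an exclusion process $\eta_t$ on $\Z$ with nearest neighbour jumps. For $\eta\in\Omega:=\{0,1\}^{\Z}$, let $\eta^x$ be obtained by exchanging the values at $x$ and $x+1$. Put $\pi_xf(\eta):=f(\eta^x)-f(\eta)$ and $\tau_xf(\eta):=f(\eta_{x+\cdot})$. The generator is
\[
\mathcal Lf=\sum_{x\in\Z}c_x\,\pi_xf,\qquad c_x:=\tau_xc .
\]
A function on $\Omega$ is \emph{local} if it depends on finitely many coordinates. Our only assumption on the rates is the following.

\begin{assum}\label{ass}
The function $c$ is local and strictly positive, and $c(\eta^0)=c(\eta)$.
\end{assum}

The Bernoulli measure $\nu=\nu_\rho$ of density $\rho\in(0,1)$ is then reversible, and we start the process from it. Write $j_x:=\eta_x-\eta_{x+1}$. For local $F$, let $\Gamma_F$ be the formal sum $\sum_y\tau_yF$. The compressibility and the diffusion coefficient are
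\begin{equation}\label{eq:D}
\chi=\chi(\rho):=\rho(1-\rho),\qquad D=D(\rho):=\inf_{F\text{ local}}D_F(\rho),\qquad D_F(\rho):=\frac{\nu_\rho\big[c\,(j_0+\pi_0\Gamma_F)^2\big]}{2\chi};
\end{equation}
see \cite{FUY}. Symmetric simple exclusion is the case $c\equiv1$, where $D=1$. For general $c$ the process is not of gradient type, not monotone and not exactly solvable.

The \emph{height function} $H_t$ is defined by $H_0(0)=0$, by $H_t(x)-H_t(x-1)=\eta_t(x)-\rho$, and by the rule that an exchange at $(x,x+1)$ changes $H_t(x)$ by $-j_x$ and changes no other height. We interpolate linearly between integers. At large scales $H$ fluctuates like the solution of the stochastic heat equation (SHE) $\partial_th=D\partial_x^2h+\sqrt{2D\chi}\,\dot W$; see \cite{Fun}. In this paper we ask how likely it is that $H$ stays far smaller, or far more regular, than these fluctuations.

For a process with one parameter the answer is classical. Chung \cite{Chu} and Mogul'skii \cite{Mog} showed that the Brownian small ball constant $\pi^2/8$ governs every centred random walk of finite variance. The walk stays in $[-b,b]$ for $T$ steps with probability $\exp(-(1+o(1))\pi^2\sigma^2T/8b^2)$ whenever $1\ll b^2\ll T$.

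For space-time fields, the work so far concerns the SHE itself. Athreya, Joseph and Mueller \cite{AJM} found the order $\epsilon^{-6}$ for the sup norm. Foondun, Joseph and Kim \cite{FJK} found the order $\epsilon^{-3/\theta}$ for the H\"older semi-norm of exponent $\frac12-\theta$. They asked for the small ball constant, and they pointed out how little is known outside the Gaussian class. Rougher coefficients, coloured noise and general domains are treated in \cite{Han,Che,HL}, and Khoshnevisan, Kim and Mueller \cite{KKM} identified the constant at one spatial point over short times. All of these equations are Gaussian or are compared with a Gaussian equation driven by the same noise. No such comparison is available for a particle system. We show that the small ball constant of the SHE nevertheless plays the same role for particle systems as $\pi^2/8$ does for random walks.

Fix $0<\theta\le\frac12$ and put $\alpha:=\frac12-\theta$. For a function $f$ on an interval $Q$, let
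\[
\HO_Q(f):=\sup_{x\ne y\in Q}\frac{|f(x)-f(y)|}{|x-y|^{\alpha}}\quad\text{if }\theta<\tfrac12,\qquad \HO_Q(f):=\sup_Q|f|\quad\text{if }\theta=\tfrac12 .
\]
For an integer $M\ge1$, let $u$ be the stationary solution of
\begin{equation}\label{eq:she}
\partial_tu=\partial_x^2u+\sqrt2\,\dot W
\end{equation}
on $[0,M]$ with zero boundary values, where $\dot W$ is space-time white noise. Set
\[
\lambda_\theta(M):=-\lim_{T\to\infty}\frac1T\log P\Big(\sup_{t\le T}\HO_{[0,M]}(u_t)\le1\Big).
\]
This limit exists by Lemma \ref{lem:kill} below.

\begin{thm}\label{thm:main}
Let $0<\theta\le\frac12$. The limit $\Lambda_\theta:=\lim_{M\to\infty}\lambda_\theta(M)/M$ exists in $(0,\infty)$. Suppose that Assumption \ref{ass} holds and that $\rho\in(0,1)$. If $b\to\infty$, $L/b^{1/\theta}\to\infty$ and $T/b^{2/\theta}\to\infty$, then
\begin{equation}\label{eq:main}
-\log P\Big(\sup_{0\le t\le T}\HO_{[0,L]}(H_t)\le b\Big)=(1+o(1))\,\Lambda_\theta\,D(\rho)\,\chi(\rho)^{\frac3{2\theta}}\,\frac{TL}{b^{3/\theta}} .
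\end{equation}
\end{thm}

In particular, the height function stays in $[-b,b]$ on $[0,T]\times[0,L]$ with probability
\[
\exp\big(-(1+o(1))\Lambda_{1/2}D\chi^3\,TL/b^6\big).
\]
The conditions on $L$ and $T$ say only that the window contains many correlation lengths and many relaxation times. There is no upper restriction on either. To our knowledge \eqref{eq:main} is new even for symmetric simple exclusion.

\subsection{Further results}
Our second result concerns tubes around a profile which is not flat. Let $r:\R\to(0,1)$ be of class $C^2$ with $r=\rho$ outside $[0,1]$, and put
\[
H^*(x):=\sum_{y=1}^x\big(r(y/N)-\rho\big).
\]
Hydrodynamic large deviation theory \cite{KOV,MFT} assigns the cost $N\mathcal I(r)$ to holding this profile, with no current, up to time $t_0N^2$. Here
\[
\mathcal I(r):=\int_0^1 s(r)\,dx+t_0\int_0^1\frac{D(r)\,(r')^2}{4\chi(r)}\,dx,\qquad s(r):=r\log\frac r\rho+(1-r)\log\frac{1-r}{1-\rho}.
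\]
That theory locates the height function only to within $o(N)$.

\begin{thm}\label{thm:supp}
Suppose that Assumption \ref{ass} holds, and fix $r$ as above and $t_0>0$. If $N\to\infty$, $b\to\infty$ and $b=O(N^{1/3})$, then
\[
-\log P\Big(\sup_{t\le t_0N^2,\ 0\le x\le N}|H_t(x)-H^*(x)|\le b\Big)=(1+o(1))\Big[N\mathcal I(r)+\Lambda_{1/2}\frac{t_0N^3}{b^6}\int_0^1D(r)\chi(r)^3\,dx\Big].
\]
\end{thm}

By monotonicity in $b$, the hydrodynamic lower bound $\exp(-N\mathcal I(r)-o(N))$ therefore holds for all $b\gg N^{1/3}$. It fails when $b=O(N^{1/3})$. At the critical width the macroscopic cost and the small ball cost are of the same order, and they add.

Bodineau and Dagallier \cite{BD} observed that the Donsker--Varadhan functional of symmetric exclusion has one scale for the density and a finer one for fluctuations. For the open system they proved a large deviation principle for the time-averaged two-point correlations. Our events are different in kind. They impose a hard constraint at every time, on a diverging number of boxes of the fluctuation scale.

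We now describe the proofs. Reversibility reduces \eqref{eq:main} to the asymptotics of a principal Dirichlet eigenvalue. We estimate it by Dirichlet--Neumann bracketing over blocks of length $Mn$, where $n\asymp b^{1/\theta}$.

For the upper bound on the probability we freeze the heights at the ends of each block. We then test the Dirichlet form against a flux supplied by Varadhan's theorem on closed forms \cite{Var,FUY}. In the limit this yields the eigenvalue of the SHE with pinned ends.

For the lower bound we construct a trial function. Three difficulties arise. First, freezing a height is far too expensive, so the blocks must be modelled on the SHE with free ends. We compare the free and pinned problems by the Gaussian correlation inequality, using it to add cheap constraints as in \cite{Li,FJK}. Second, the constraint must hold down to the lattice scale. We enforce this with one cutoff of a fractional Sobolev norm. Third, a plain product over blocks, as in Dyson's bound for the Bose gas \cite{Dys}, would let the height wander off like a random walk. We use two block functions, one rising and one falling, and choose between them according to the mean height of the previous block. This keeps the product exactly normalized.

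\begin{rem}
The paper \cite{FJK} uses the normalization $\partial_tu=\frac12\partial_x^2u+\sigma\dot W$ on $[0,1]$. Take $\sigma$ constant and zero boundary values. By scaling, the probability that the semi-norm of the stationary solution stays below $\epsilon$ decays in time at the rate $(\frac12+o(1))\Lambda_\theta(\sigma/\epsilon)^{3/\theta}$. Thus $\Lambda_\theta$ is the long-time form, for the linear equation, of the constant asked for there. We do not know its numerical value.
\end{rem}

\begin{rem}
For $\theta<\frac12$, the event in \eqref{eq:main} says that every lattice interval $Q\subset[1,L]$ contains $\rho|Q|$ particles, up to an error of $b|Q|^{\frac12-\theta}$, at all times up to $T$. Theorem \ref{thm:main} thus gives the exact cost of sustained hyperuniformity. This phenomenon is studied in the physics literature through biased ensembles \cite{JTS}.
\end{rem}

\begin{rem}
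Our method needs a reversible process and a constraint which does not change with time. We do not treat the temporal semi-norm of \cite{FJK}, time-dependent profiles, or asymmetric rates.
\end{rem}

{\bf Plan:} Section \ref{sec:pre} collects the tools. Sections \ref{sec:up} and \ref{sec:low} contain the estimates behind the upper and the lower bound on the probability. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:supp} in Section \ref{sec:ext}.

{\bf Notation:} Constants $C$ may change from line to line. In Sections \ref{sec:up}--\ref{sec:ext} they may depend on every parameter fixed before $n\to\infty$, unless we say otherwise, but never on $n$ or on the number of blocks. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2[0,M]$, we abbreviate $\HO_{[0,M]}$ to $\HO$, and we put $\Xi(s):=1\wedge(2-s)_+$.

\section{Preliminaries}\label{sec:pre}

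\subsection{Killed processes}
If we allow any integer value for $H(0)$, the height function becomes a Markov process on $\Z\times\Omega$. It is reversible for the product $m$ of counting measure and $\nu$. Each $\pi_x$ acts symmetrically on $L^2(m)$, and the Dirichlet form is
\[
\EE(g)=\tfrac12\sum_xm\big[c_x(\pi_xg)^2\big].
\]
For functions of $\eta$ alone we use the same notation, with $\nu$ in place of $m$. The next lemma is standard. We apply it to $H$, to $\eta$ and to the Gaussian processes below.

\begin{lem}\label{lem:kill}
Let $\mathsf X$ be one of these processes, with reversible measure $m$ and Dirichlet form $\EE$. For a closed set $A$ with $m(A)<\infty$, put
\[
\lambda(A):=\inf\{\EE(g):m[g^2]=1,\ g=0\text{ a.e.\ off }A\},\qquad p_T(A):=\int P_x(\mathsf X_t\in A\ \forall t\le T)\,m(dx).
\]
Then, for every bounded $g\ge0$ admissible in the infimum,
\[
\|g\|_\infty^{-2}e^{-T\EE(g)}\le p_T(A)\le m(A)e^{-T\lambda(A)} .
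\]
The infimum can be restricted to such $g$, and $-T^{-1}\log p_T(A)\to\lambda(A)$.
\end{lem}

\begin{proof}
As $k\to\infty$, the Feynman--Kac semigroups with potential $-k1_{A^c}$ converge to the semigroup $Q_t$ of the process killed outside $A$. By monotone convergence of forms \cite{Sim}, $Q_t$ is the semigroup of $\EE$ restricted to functions which vanish a.e.\ off $A$. We have $p_T(A)=m[1_AQ_T1_A]$, which gives the upper bound. The spectral theorem and Jensen's inequality give $m[gQ_Tg]\ge e^{-T\EE(g)}$, and hence the lower bound. For the last assertion, replace $g$ by $|g|\wedge k$ and normalize.
\end{proof}

\subsection{Two facts about exclusion}
The first is the Poincar\'e inequality \cite{LY,KL}. If $\upsilon$ is the uniform measure on configurations with a given number of particles in an interval $Q$, then
\begin{equation}\label{eq:gap}
\operatorname{Var}_\upsilon(g)\le C|Q|^2\sum_{x,x+1\in Q}\upsilon[(\pi_xg)^2].
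\end{equation}

The second is Varadhan's theorem. Call $\omega\in L^2(\nu)$ \emph{closed} if the following holds for every finite sequence $x_1,\dots,x_k$ and almost every $\eta$. Whenever the successive exchanges at $x_1,\dots,x_k$ lead from $\eta=\eta^{(0)}$ through $\eta^{(1)},\eta^{(2)},\dots$ back to $\eta^{(k)}=\eta$, we have $\sum_l\tau_{x_l}\omega(\eta^{(l-1)})=0$. The theorem states that every closed $\omega$ lies in the $L^2(\nu)$-closure of
\[
\{tj_0+\pi_0\Gamma_F:\ t\in\R,\ F\text{ local}\}.
\]
See \cite{FUY}, \cite[Appendix 3, Theorem 4.14]{KL} or \cite[Theorem 2]{BS}. We need it in a dual form, which is a version of Thomson's principle.

\begin{lem}\label{lem:flux}
For every $\varepsilon>0$ there is a finite family of local functions $(z_s)_{s\in\Z}$ such that $w:=j_0+\sum_s\tau_{-s}z_s$ satisfies
\begin{equation}\label{eq:flux}
\sum_s\pi_sz_s=0,\qquad \sum_s\nu[z_sj_s]=0,\qquad \nu[w^2/c]\le 2\chi/D+\varepsilon .
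\end{equation}
\end{lem}

\begin{proof}
The second identity follows from the first and the symmetry of $\pi_s$, because $j_s=\pi_s\sum_{|y|\le K}y\eta_y$ for large $K$. Let $\mathcal Z$ be the linear space of all sums $\sum_s\tau_{-s}z_s$ for which the first identity holds.

We claim that every $\omega$ orthogonal to $\mathcal Z$ in $L^2(\nu)$ is closed. Take a closed path $\zeta^{(0)},\dots,\zeta^{(k)}$ of configurations of a finite interval $Q$, with exchanges at $x_1,\dots,x_k$. Take also a local function $\phi$ of the sites outside $Q$. Put
\[
z_s:=\phi\sum_{l:\,x_l=s}1\{\eta_Q=\zeta^{(l-1)}\}.
\]
The sum $\sum_s\pi_sz_s$ telescopes to zero, so $\sum_s\nu[z_s\tau_s\omega]=0$. All the $\zeta^{(l)}$ have the same probability and $\phi$ is arbitrary. This proves the claim.

For local $F$ we have $\nu[j_0\pi_0\Gamma_F]=\sum_x\nu[j_x\pi_xF]=-2\sum_x\nu[j_xF]=0$, since the last sum telescopes. Hence $\omega=tj_0+\pi_0\Gamma_F$ satisfies $\nu[\omega j_0]=2\chi t$ and $\nu[c\omega^2]\ge2\chi Dt^2$. The same identity and the Cauchy--Schwarz inequality show that $D>0$. By Hilbert space duality and Varadhan's theorem,
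\[
\inf_{z\in\mathcal Z}\nu\big[(j_0+z)^2/c\big]=\sup_{\omega\perp\mathcal Z}\frac{\nu[\omega j_0]^2}{\nu[c\omega^2]}\le\frac{2\chi}{D}.\qedhere
\]
\end{proof}

\subsection{The linear equation}
We use two stationary processes on $[0,M]$. Both have the form $\sum_{k\ge1}\xi_k(t)e_k$, with independent coordinates
\[
d\xi_k=-a_k\xi_k\,dt+\sqrt2\,dB_k,\qquad a_k:=(k\pi/M)^2 .
\]
The \emph{pinned} process $u^{\rm p}$ has $e_k(x)=\sqrt{2/M}\sin(k\pi x/M)$. It is the solution of \eqref{eq:she} from the introduction, and its invariant law is that of a Brownian bridge. The \emph{free} process $u^{\rm f}$ has $e_k(x)=\sqrt{2/M}\cos(k\pi x/M)$. It is the Neumann solution minus its spatial mean, and its invariant law is that of Brownian motion minus its mean.

In either case let $\gamma$ be the invariant law. The Dirichlet form is
\[
\EE_\gamma(G)=\int\langle\nabla G,\nabla G\rangle\,d\gamma,\qquad \nabla G(x):=\sum_k\partial_kG\,e_k(x).
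\]
Since $a_k\to\infty$, its domain embeds compactly in $L^2(\gamma)$. We write $\lambda^{\rm p}$ and $\lambda^{\rm f}$ for the quantity of Lemma \ref{lem:kill}, so that $\lambda_\theta(M)=\lambda^{\rm p}(\HO\le1)$.

Let $A$ and $B$ be closed symmetric convex sets of paths. The Gaussian correlation inequality \cite{Roy} states that $P(A\cap B)\ge P(A)P(B)$ under any centred Gaussian law. For sets of profiles it gives
\begin{equation}\label{eq:gci}
\lambda(A\cap B)\le\lambda(A)+\lambda(B).
\end{equation}
We also use the Cameron--Martin bound $P(A+h)\ge e^{-\|h\|^2/2}P(A)$ for symmetric $A$, where $\|h\|$ is the Cameron--Martin norm. Applied to a shift which is constant in time, it gives
\begin{equation}\label{eq:cm}
\lambda(A+te_1)\le\lambda(A)+a_1^2t^2/4 .
\end{equation}

Fix an even integer $p$ so large that $\alpha':=(p-5)/2p>\alpha$, and define
\[
\NN_Q(f):=\iint_{Q\times Q}\frac{(f(x)-f(y))^p}{|x-y|^{(p-1)/2}}\,dx\,dy .
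\]
The Garsia--Rodemich--Rumsey inequality \cite{GRR} states that, for continuous $f$,
\begin{equation}\label{eq:grr}
|f(x)-f(y)|\le C_p\,\NN_Q(f)^{1/p}|x-y|^{\alpha'},\qquad x,y\in Q .
\end{equation}

\begin{lem}\label{lem:aux}
The following hold for both processes, with constants independent of $M$.
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$ there is $R$ such that the set
\[
\{f:\ |f(x)-f(y)|\le R|x-y|^{\alpha'}\text{ whenever }|x-y|\le1\}
\]
has $\lambda\le\varepsilon M$.
\item[(b)] If $h>0$ and $Q\subset[0,M]$ is an interval with $|Q|\ge h^2$, then $\lambda(\sup_Q|f|\le h)\le C|Q|h^{-6}$.
\item[(c)] $0<\lambda_\theta(M)\le CM$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$ have length $s$. Increments under $\gamma$ have variance at most $|x-y|$, so $\gamma[\NN_Q]\le Cs^{5/2}$. The $L^2$-gradient of $\NN_Q$ at $x\in Q$ is
\[
2p\int_Q\frac{(f(x)-f(y))^{p-1}}{|x-y|^{(p-1)/2}}\,dy,
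\]
and its $L^2(\gamma)$ norm is at most $Cs$. The same bounds hold for finite Fourier sums. Hence $\NN_Q$ is in the domain of $\EE_\gamma$, and $\EE_\gamma(\NN_Q)\le Cs^3$. For $K$ at least a constant $K_0$, the test function $\Xi(\NN_Q/(Ks^{5/2}))$ has squared norm at least $\frac12$. Therefore
\begin{equation}\label{eq:cost}
\lambda\big(\NN_Q\le2Ks^{5/2}\big)\le CK^{-2}s^{-2}.
\end{equation}
Part (a) follows on taking $s=1$ and $K$ large, and using \eqref{eq:gci} and \eqref{eq:grr}.

For (b), cut $Q$ into intervals $Q'$ whose lengths $s$ lie between $\varepsilon_0h^2/2$ and $\varepsilon_0h^2$. Here $\varepsilon_0$ is a small constant. By \eqref{eq:grr}, the event in \eqref{eq:cost} with $K=K_0$ forces the oscillation on $Q'$ to be at most $h/2$. Its cost is at most $Ch^{-4}$. Let $\bar f$ be the average of $f$ over $Q'$. It is centred Gaussian, so $\gamma(|\bar f|\le h/2)\le2\gamma(|\bar f|\le h/4)$. The test function $\Xi(4|\bar f|/h)$ then gives $\lambda(|\bar f|\le h/2)\le C/(sh^2)\le Ch^{-4}$. Summing over the intervals by \eqref{eq:gci} proves (b).

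The constraint in (a), together with a small enough bound on $\sup|f|$, implies $\HO(f)\le1$. This gives the upper bound in (c). The Gaussian Poincar\'e inequality gives $\lambda_\theta(M)\ge a_1(1-\gamma(\HO\le1))>0$.
\end{proof}

\section{Upper bounds}\label{sec:up}

In this section and the next, $M$ and $n$ are integers and
\[
X(x):=H(nx)/\sqrt{\chi n}.
\]
Freeze the configuration outside $\{1,\dots,Mn\}$, and freeze the two heights $H(0)$ and $H(Mn)$. We allow $H(0)$ to be any real number. Let $\upsilon$ be the uniform measure on the remaining choices, and put
\[
\EE_n(g):=\tfrac12\sum_{x=1}^{Mn-1}\upsilon[c_x(\pi_xg)^2].
\]

\begin{prop}\label{prop:up}
Fix $M$. If $g$ vanishes unless $\HO(X)\le1$, then
\[
\EE_n(g)\ge\big(D\lambda_\theta(M)-o(1)\big)\,n^{-2}\,\upsilon[g^2]\qquad\text{as }n\to\infty,
\]
uniformly in $g$ and in the frozen data.
\end{prop}

To prove this, consider a sequence of frozen data and of such functions, with
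\begin{equation}\label{eq:hyp}
g\ge0,\qquad\upsilon[g^2]=1,\qquad\EE_n(g)\le DIn^{-2}
\end{equation}
for a constant $I$. We must show that $I\ge\lambda_\theta(M)$. If $\theta<\frac12$ we may take $H(0)=0$. In all cases $|X|\le C$ on the support of $g$. We first show that $g^2\upsilon$ is in local equilibrium.

\begin{lem}\label{lem:le}
If $\phi$ is local and $\zeta$ is continuous on $[0,M]$, then
\[
\frac1n\sum_{x=1}^{Mn-1}\zeta(x/n)\,\tau_x\phi-\nu[\phi]\int_0^M\zeta\,dx\longrightarrow0\qquad\text{in }L^1(g^2\upsilon).
\]
\end{lem}

\begin{proof}
Cut the block into intervals $Q$ of length between $n^{3/4}$ and $2n^{3/4}$. It is enough to treat the average of $\tau_x\phi$ over one such interval, uniformly in $Q$. Let $\bar g$ be the conditional mean of $g$ given the configuration outside $Q$. By \eqref{eq:gap} and \eqref{eq:hyp}, $\upsilon[(g-\bar g)^2]\le Cn^{-1/2}$. Hence $\upsilon|g^2-\bar g^2|\to0$.

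Since $|H|\le C\sqrt n$ on the support of $g$, the density of particles in $Q$ is $\rho+O(n^{-1/4})$ on the support of $\bar g$. Under $\bar g^2\upsilon$, the configuration in $Q$ is uniform given its number of particles. The law of large numbers for sampling without replacement finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up}]
Let $V$ be $X$ minus the affine function with the same end values. With the sine basis, define
\[
\xi_k:=\frac1n\sum_{x=1}^{Mn-1}V(x/n)e_k(x/n)=\langle V,e_k\rangle+O(1/n).
\]
Each $\xi_k$ is bounded on the support of $g$. Along a subsequence, the end values of $X$ converge to some $y=(y_0,y_1)$, and the law of $(\xi_k)_{k\ge1}$ under $g^2\upsilon$ converges to some $\mu$.

We have $j_x=-(H(x+1)-2H(x)+H(x-1))$, and $e_k(\cdot/n)$ is an eigenfunction of the discrete Laplacian. Summation by parts gives the second of the identities
\begin{equation}\label{eq:two}
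\pi_x\xi_k=-\chi^{-1/2}n^{-3/2}j_xe_k(x/n),\qquad\sum_xj_xe_k(x/n)=\chi^{1/2}n^{-1/2}\big(a_k\xi_k+o(1)\big).
\end{equation}

\emph{Step 1: a test flux.} Fix $K$ and $v\in C_c^\infty(\R^K;\R^K)$. Put
\[
\beta(x):=\sum_{k\le K}v_k(\xi)e_k(x),\qquad\beta_x:=\beta(x/n).
\]
Take $(z_s)$ and $w$ from Lemma \ref{lem:flux}, and define
\[
\Phi_x:=j_x\beta_x+\sum_s\beta_{x-s}\,\tau_{x-s}z_s,\qquad 0<x<Mn .
\]
We keep a term of the sum only if $x-s$ is further from both ends of the block than a fixed large constant. Then $\Phi_x$ is bounded, and $\Phi_x=\beta_x\tau_xw+O(1/n)$ for all but boundedly many $x$. By the symmetry of $\pi_x$,
\[
S_n:=\upsilon\Big[g^2\sum_x\pi_x\Phi_x\Big]=\sum_x\upsilon\big[\pi_xg\cdot(2g+\pi_xg)\,\Phi_x\big].
\]
Apply the Cauchy--Schwarz inequality with weights $c_x$. By \eqref{eq:hyp} we have $\sum_x\upsilon[(\pi_xg)^2]=O(n^{-2})$, so Lemma \ref{lem:le} gives
\begin{equation}\label{eq:cs}
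\limsup n^{1/2}|S_n|\le(2DI)^{1/2}\Big(4\,\nu[w^2/c]\int|v|^2d\mu\Big)^{1/2}.
\end{equation}

\emph{Step 2: its divergence.} We have $\pi_x(j_x\beta_x)=-2j_x\beta_x-j_x\pi_x\beta_x$. The first identity in \eqref{eq:flux} gives
\[
\sum_s\pi_{x+s}(\beta_x\tau_xz_s)=\sum_s(\tau_xz_s)(\eta^{x+s})\,\pi_{x+s}\beta_x .
\]
Put $d(x):=\sum_{k,l}\partial_lv_k(\xi)e_k(x)e_l(x)$. By \eqref{eq:two}, for bounded $s$,
\[
\pi_{x+s}\beta_x=-\chi^{-1/2}n^{-3/2}j_{x+s}\,d(x/n)+O(n^{-5/2}).
\]
With $\tilde z(\eta):=\sum_sz_s(\eta^s)j_s(\eta)$, we obtain
\[
\sum_x\pi_x\Phi_x=-2\sum_xj_x\beta_x+\chi^{-1/2}n^{-3/2}\sum_xd(x/n)\,\tau_x(j_0^2-\tilde z)+o(n^{-1/2}).
\]
Now $\nu[j_0^2]=2\chi$ and $\int_0^Md\,dx=\dv v$. Also $\nu[\tilde z]=-\sum_s\nu[z_sj_s]=0$. Lemma \ref{lem:le} and \eqref{eq:two} therefore give
\[
n^{1/2}S_n\to2\chi^{1/2}\int\Big(\dv v-\sum_ka_k\xi_kv_k\Big)d\mu .
\]
Combine this with \eqref{eq:cs} and let $\varepsilon\to0$ in \eqref{eq:flux}. The constants $D$ and $\chi$ cancel, and
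\begin{equation}\label{eq:fisher}
\Big|\int\Big(\dv v-\sum_ka_k\xi_kv_k\Big)d\mu\Big|\le2\sqrt I\,\Big(\int|v|^2d\mu\Big)^{1/2}.
\end{equation}

\emph{Step 3: the limit.} Inequality \eqref{eq:fisher} is the dual form of a bound on Fisher information; see \cite{Bog}. It says that the law of $(\xi_1,\dots,\xi_K)$ under $\mu$ has a density $G_K^2$ with respect to the corresponding marginal of $\gamma$, and that $\EE_\gamma(G_K)\le I$. By the compact embedding, a subsequence of $(G_K)$ converges in $L^2(\gamma)$ to some $G$. Then $\mu=G^2\gamma$ and $\EE_\gamma(G)\le I$.

Let $A_y$ be the set of continuous bridges $V$ such that $V$ plus the affine function with end values $y$ has $\HO\le1$. The constraint $\HO(X)\le1$ passes to weak limits in $L^2[0,M]$, and $\mu\ll\gamma$. Hence $G$ vanishes a.e.\ off $A_y$, and $\lambda^{\rm p}(A_y)\le I$.

Finally, $A_{-y}=-A_y$ and $\frac12(A_y+A_{-y})\subset A_0$. Gaussian measures are log-concave \cite{Bor}, so
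\[
p_T(A_0)\ge p_T(A_y)^{1/2}p_T(A_{-y})^{1/2}=p_T(A_y).
\]
Therefore $\lambda_\theta(M)=\lambda^{\rm p}(A_0)\le I$.
\end{proof}

\section{Lower bounds}\label{sec:low}

\subsection{From pinned to free ends}
Fix $\delta\in(0,\frac14)$. We choose four constants, none of which depends on $M$.
\begin{itemize}
\item Choose $R\ge1$ so large that Lemma \ref{lem:aux}(a) holds with $\varepsilon=\delta/4$, and that $CR^{-6}\le\delta/4$ in Lemma \ref{lem:aux}(b).
\item Choose $\ell\in(0,1]$ with $R\ell^{\alpha'-\alpha}\le\delta$.
\item Choose $B\ge1$ with $B^\alpha\ge3R$ if $\theta<\frac12$, and take $B=1$ if $\theta=\frac12$.
\item Put $\kappa:=\delta\ell^\alpha/100$.
\end{itemize}
For large $M$, let $A$ be the set of continuous functions $f$ on $[0,M]$ of mean zero such that
\begin{enumerate}
\item[(A1)] $\HO(f)\le1+\delta$;
\item[(A2)] $|f(x)-f(y)|\le R|x-y|^{\alpha'}$ whenever $|x-y|\le1$;
\item[(A3)] $|f|\le R$ on $[0,M]$;
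\item[(A4)] $|f|\le\kappa$ on $[0,B]\cup[M-B,M]$.
\end{enumerate}
Put $\psi(x):=-4\kappa\cos(\pi x/M)$.

\begin{lem}\label{lem:free}
For all large $M$ we have $\lambda^{\rm f}(A\pm\psi)\le\lambda_\theta(M)+\delta M$.
\end{lem}

\begin{proof}
Let $\hat u$ solve \eqref{eq:she} with Neumann conditions, driven by the same noise as $u^{\rm p}$. Start it from an independent sample of the free invariant law. Then $\hat u_t=u^{\rm f}_t+\bar u_t$, where $\bar u$ is a Brownian motion started at $0$ with variance $2t/M$. Consider the following four events, each required for all $t\le T$:
\[
\HO(u_t^{\rm p})\le1;\qquad u^{\rm f}_t\text{ satisfies (A2)--(A4)};\qquad|\bar u_t|\le\kappa;\qquad\sup|u_0^{\rm f}-u_0^{\rm p}|\le\kappa .
\]
The difference $\hat u-u^{\rm p}$ is a continuous solution of the deterministic heat equation. On the intersection of the four events it is bounded by $2\kappa$ on the parabolic boundary. By the maximum principle, $|u^{\rm f}-u^{\rm p}|\le3\kappa$ up to time $T$.

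If $\theta=\frac12$, this gives (A1) for $u_t^{\rm f}$. If $\theta<\frac12$, it gives the bound in (A1) for pairs with $|x-y|\ge\ell$, because $6\kappa\le\delta\ell^\alpha$. Closer pairs are covered by (A2). Thus $u^{\rm f}_t\in A$ for all $t\le T$.

The four events are symmetric and convex, and the last has a positive probability which does not depend on $T$. The Gaussian correlation inequality and Lemma \ref{lem:aux} give
\[
\lambda^{\rm f}(A)\le\lambda_\theta(M)+\frac{\delta M}2+CB\kappa^{-6}+\frac{\pi^2}{4M\kappa^2},
\]
with $C$ independent of $M$. By \eqref{eq:cm}, the shift by $\pm\psi$ costs at most $2\pi^4\kappa^2M^{-3}$.
\end{proof}

\subsection{One block}
Fix $M$ large. Let $Y$ be the restriction of $X$ to $[0,M]$ minus its mean. It is a function of $\eta_1,\dots,\eta_{Mn}$.

\begin{lem}\label{lem:block}
For all large $n$ there are functions $\varphi_\pm\ge0$ of $\eta_1,\dots,\eta_{Mn}$ such that
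\[
\nu[\varphi_\pm^2]=1,\qquad\varphi_\pm\le C,\qquad\sup_x\nu[(\pi_x\varphi_\pm)^2]\le Cn^{-3},\qquad\EE(\varphi_\pm)\le Dn^{-2}\big(\lambda_\theta(M)+2\delta M\big).
\]
Wherever $\varphi_\pm\ne0$, we have $Y=f\pm\psi+e$ with $f\in A$, $\sup|e|\le\kappa$ and $\HO(e)\le\kappa$.
\end{lem}

\begin{proof}
We construct $\varphi_+$; the other case is the same. Fix $\varepsilon>0$. By Lemmas \ref{lem:kill} and \ref{lem:free} there is a bounded $G_0\ge0$ which vanishes off $A+\psi$, with $\gamma[G_0^2]=1$ and $\EE_\gamma(G_0)\le\lambda_\theta(M)+\delta M+\varepsilon$. Choose a local $F$ with $D_F\le D+\varepsilon$. Call $x$ a \emph{bulk} site if its distance to both ends of the block exceeds a fixed constant, large compared with the ranges of $c$ and $F$.

\emph{Step 1: a cutoff for small scales.} Put $\NN:=\NN_{[0,M]}(Y)$. For each $q<\infty$, the increment $Y(x)-Y(y)$ has $L^q(\nu)$ norm at most $C|x-y|^{1/2}$. Hence $\nu[\NN]\le C$.

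An exchange at a site $x_0$ changes $X$ by a tent of height $O(n^{-1/2})$, supported within distance $1/n$ of $x_0/n$. The increments of the tent are at most $C\min(n^{-1/2},|x-y|^{1/2})$. The integrand of $\NN$ therefore changes by at most $Cn^{-1/2}$ in $L^2(\nu)$, and only on a set of area $O(1/n)$. Thus $\nu[(\pi_{x_0}\NN)^2]\le Cn^{-3}$.

For a large constant $R'$, the function $\Psi:=\Xi(\NN/R')$ therefore satisfies, for all $n$,
\begin{equation}\label{eq:cut}
\|G_0\|_\infty^2\,\nu(\Psi\ne1)\le\varepsilon,\qquad\|G_0\|_\infty^2\,\EE(\Psi)\le\varepsilon n^{-2},\qquad\sup_x\nu[(\pi_x\Psi)^2]\le Cn^{-3}.
\end{equation}

\emph{Step 2: finitely many modes.} By (A2), (A3) and \eqref{eq:grr}, the set $A$ and the set of mean-zero functions with $\NN_{[0,M]}\le2R'$ are bounded in $C^{\alpha'}$. They are therefore relatively compact for the norm $\sup|\cdot|+\HO(\cdot)$. A mean-zero function is determined by its cosine coefficients. Consequently the following holds for all large $K$. If $\Psi\ne0$ and $f\in A$, and if the first $K$ cosine coefficients of $e:=Y-f-\psi$ are at most $1/K$ in absolute value, then $\sup|e|+\HO(e)\le\kappa$.

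Take the conditional expectation of $G_0$ given its first $K$ coefficients. This increases neither the sup norm nor $\EE_\gamma$, and it converges to $G_0$ in $L^2(\gamma)$ as $K\to\infty$. Fix $K$ large and mollify. We obtain $G\in C_c^\infty(\R^K)$ with
\[
0\le G\le\|G_0\|_\infty,\qquad|\gamma[G^2]-1|\le\varepsilon,\qquad\EE_\gamma(G)\le\EE_\gamma(G_0)+\varepsilon .
\]
Its support lies within distance $1/2K$ of the projection of $A+\psi$ onto the first $K$ coefficients.

\emph{Step 3: the corrector.} With the cosine basis, put
\[
\tilde\xi_k:=\langle Y,e_k\rangle-\chi^{-1/2}n^{-3/2}\sum_ye_k(y/n)\,\tau_yF,\qquad k\le K .
\]
The sum is over those $y$ for which $\tau_yF$ depends only on the block. The correction is $O(n^{-1/2})$. By the central limit theorem, $\tilde\xi$ converges in law to the first $K$ coordinates under $\gamma$. At bulk sites, uniformly in $\eta$,
\begin{equation}\label{eq:grad}
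\pi_xG(\tilde\xi)=-\chi^{-1/2}n^{-3/2}\big[(j_x+\pi_x\Gamma_F)\,\nabla G(x/n)+o(1)\big].
\end{equation}
At the boundedly many other sites with $0\le x\le Mn$, the left side is $O(n^{-3/2})$. It vanishes for all remaining $x$. The law of large numbers for the local function $c(j_0+\pi_0\Gamma_F)^2$ and \eqref{eq:D} now give
\[
n^2\EE(G(\tilde\xi))\to D_F\,\EE_\gamma(G),\qquad\nu[G(\tilde\xi)^2]\to\gamma[G^2].
\]

Let $\varphi_+$ be $G(\tilde\xi)\Psi$, normalized in $L^2(\nu)$. Step 2 gives the claim about its support for large $n$. We have
\[
|\pi_x(G(\tilde\xi)\Psi)|\le|\pi_xG(\tilde\xi)|+\|G_0\|_\infty|\pi_x\Psi| .
\]
The remaining claims follow from this and \eqref{eq:cut}, once $\varepsilon$ is small enough.
\end{proof}

\subsection{Gluing the blocks}

\begin{prop}\label{prop:low}
Fix $\delta\in(0,\frac14)$, and then fix $M$ large enough. For all large $n$ and all $J\ge1$, there is a function $g\ge0$ on $\Z\times\Omega$ with $m[g^2]=1$ and $\|g\|_\infty^2\le C^Jn^{-1/2}$. It vanishes unless $\HO_{[0,JM]}(X)\le1+2\delta$ and $|X(0)|\le\delta$, and
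\[
n^2\EE(g)\le C+J\big[(1+\delta)D(\lambda_\theta(M)+2\delta M)+\delta M\big].
\]
\end{prop}

\begin{proof}
Block $i$ is the interval $[(i-1)M,iM]$ in the scaled variable. Let $Z_i$ be the mean of $X$ over this block, and let $\varphi^{(i)}_\pm$ be the translates of $\varphi_\pm$ to it. Let $\vartheta:\R\to[0,\pi/2]$ equal $0$ on $(-\infty,-\kappa]$ and $\pi/2$ on $[\kappa,\infty)$, and be linear in between. Put $W:=\lfloor\kappa\sqrt{\chi n}\rfloor$ and $\hat Z:=Z_1\sqrt{\chi n}$. Define $g:=k_1\cdots k_J$, where
\begin{align*}
k_1&:=W^{-1/2}\cos\big(\pi\hat Z/2W\big)\,1\{|\hat Z|\le W\}\,\varphi_+^{(1)},\\
k_i&:=\Big[\cos^2\vartheta(Z_{i-1})\,(\varphi_+^{(i)})^2+\sin^2\vartheta(Z_{i-1})\,(\varphi_-^{(i)})^2\Big]^{1/2},\qquad i\ge2 .
\end{align*}

\emph{Normalization.} For fixed $\eta$, the variable $\hat Z$ runs over a translate of $\Z$ as $H(0)$ varies. The sum of $\cos^2(\pi\hat Z/2W)$ over $|\hat Z|\le W$ equals $W$, so $m[k_1^2]=1$. For $i\ge2$, the conditional mean of $k_i^2$ given $H(0)$ and the first $i-1$ blocks is $1$. Hence $m[g^2]=1$. The bound on $\|g\|_\infty$ is immediate.

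\emph{Support.} Suppose that $g\ne0$. On block $i$, in its own coordinate, we can write
\[
X=Z_i+f_i+\sigma_i\psi+e^{(i)},
\]
with a sign $\sigma_i$, and with $f_i\in A$ and $e^{(i)}$ as in Lemma \ref{lem:block}. The sign is $-$ if $Z_{i-1}\ge\kappa$, and it is $+$ if $Z_{i-1}\le-\kappa$. By (A4), both end values of $X$ on the block are within $6\kappa$ of $Z_i$, and
\[
\sigma_i\big(X(iM)-X((i-1)M)\big)\in[4\kappa,12\kappa].
\]
Since $|Z_1|\le\kappa$, both $|X(0)|$ and $|X(M)|$ are at most $7\kappa$. If $|X(iM)|\ge7\kappa$, then $Z_i$ has the sign of $X(iM)$ and $|Z_i|\ge\kappa$. The next increment then points towards zero. By induction, $|X(iM)|\le19\kappa$ and $|Z_i|\le25\kappa$ for all $i$. Therefore
\begin{equation}\label{eq:close}
|X-f_i|\le30\kappa\quad\text{on block }i .
\end{equation}
For $\theta=\frac12$, this and (A1) give the claim.

Let $\theta<\frac12$. Then $\HO(\psi)\le8\kappa$, so $\HO(X-f_i)\le9\kappa$ on block $i$. Pairs $x,y$ in the same block are thus covered by (A1). For pairs in different blocks there are three cases.
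\begin{itemize}
\item If $|x-y|\le\ell$, apply (A2) on each side of the junction. This gives $|X(x)-X(y)|\le2(\delta+9\kappa)|x-y|^\alpha\le|x-y|^\alpha$.
\item If $\ell<|x-y|<B$, both points are within distance $B$ of a junction. By (A4) and \eqref{eq:close}, $|X(x)-X(y)|\le62\kappa\le\ell^\alpha$.
\item If $|x-y|\ge B$, then (A3) and \eqref{eq:close} give $|X(x)-X(y)|\le3R\le B^\alpha$.
\end{itemize}

\emph{Energy.} An exchange at $x$ changes only the height at $x$. If $x$ is a bulk site of block $i\ge2$, only $k_i$ and $k_{i+1}$ change, where $k_{J+1}:=1$. Moreover $|\pi_xZ_i|\le\chi^{-1/2}n^{-3/2}M^{-1}$. The triangle inequality in $\R^2$ gives
\begin{align*}
(\pi_xk_i)^2&\le\cos^2\vartheta(Z_{i-1})\,(\pi_x\varphi_+^{(i)})^2+\sin^2\vartheta(Z_{i-1})\,(\pi_x\varphi_-^{(i)})^2,\\
(\pi_xk_{i+1})^2&\le\chi^{-1}\kappa^{-2}M^{-2}n^{-3}\big[(\varphi_+^{(i+1)})^2+(\varphi_-^{(i+1)})^2\big].
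\end{align*}
We also have
\[
(\pi_x(k_ik_{i+1}))^2\le(1+\delta)(\pi_xk_i)^2k_{i+1}^2+2\delta^{-1}k_i(\eta^x)^2(\pi_xk_{i+1})^2 .
\]
Integrate out the blocks from right to left. The later factors integrate to $1$, and $c_x$ depends only on block $i$. Hence the bulk sites of block $i$ contribute to $\EE(g)$ at most
\[
(1+\delta)\max_\pm\EE(\varphi_\pm)+C_0\,\delta^{-1}\kappa^{-2}M^{-1}n^{-2},
\]
where $C_0$ depends only on $c$ and $\rho$. For large $M$ the second term is at most $\frac12\delta Mn^{-2}$.

It remains to consider the $O(n)$ sites of the first block, and boundedly many sites near each junction. An exchange at such a site changes at most three consecutive factors. It contributes at most $Cn^{-3}$, by the bounds on $\varphi_\pm$ and $\pi_x\varphi_\pm$ in Lemma \ref{lem:block}. These sites add at most $Cn^{-2}+CJn^{-3}$ in total, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

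Put $n_b:=(b^2/\chi)^{1/2\theta}$, and let $P_*$ be the probability in \eqref{eq:main}. We must find the limit of
\[
\Pi:=-\frac{n_b^3}{DTL}\log P_* .
\]
Note that $\HO_{[0,L]}(H)=\sqrt\chi\,n^\theta\,\HO_{[0,L/n]}(X)$.

We begin with the upper bound on $P_*$. First let $\theta<\frac12$, and take $n=\lceil n_b\rceil$. The event in \eqref{eq:main} forces $\HO(X)\le1$ on each of $\lfloor L/Mn\rfloor$ consecutive blocks. The interior bonds of these blocks are disjoint. Conditioning on the frozen data of each block in turn, Proposition \ref{prop:up} shows that the constraint set has
\begin{equation}\label{eq:eig}
\lambda\ge\lfloor L/Mn\rfloor\,n^{-2}\big(D\lambda_\theta(M)-o(1)\big).
\end{equation}
Lemma \ref{lem:kill}, applied to $\eta_t$, gives $P_*\le e^{-T\lambda}$.

Now let $\theta=\frac12$, and let $A'$ be the tube of half-width $(1+\delta)b$. If we add an integer of absolute value at most $\delta b$ to a path in the event, we get a path in $A'$. Since $m(A')\le Cb$, Lemma \ref{lem:kill} gives
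\begin{equation}\label{eq:level}
P_*\le\frac{m(A')}{2\lfloor\delta b\rfloor+1}\,e^{-T\lambda(A')}\le C\delta^{-1}e^{-T\lambda(A')} .
\end{equation}
The bound \eqref{eq:eig} holds for $A'$ with $n=\lceil(1+\delta)^2n_b\rceil$, and we then let $\delta\to0$. In both cases
\begin{equation}\label{eq:liminf}
\liminf\Pi\ge\sup_M\lambda_\theta(M)/M .
\end{equation}

For the lower bound on $P_*$, take
\[
n=\lfloor(1+3\delta)^{-1/\theta}n_b\rfloor,\qquad J=\lceil L/Mn\rceil,
\]
and let $g$ be given by Proposition \ref{prop:low}. By Lemma \ref{lem:kill}, the support of $g$ has
\[
p_T\ge C^{-J}n^{1/2}e^{-T\EE(g)}.
\]
At most $Cn^{1/2}$ initial values of $H(0)$ contribute to $p_T$, and each is at most $\delta\sqrt{\chi n}$ in absolute value. After we subtract this initial value, the path has the law of the original height process, and it satisfies $\HO_{[0,JM]}(X)\le1+3\delta$ up to time $T$. Hence
\[
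-\log P_*\le CJ+T\EE(g).
\]
Since $T/n^2\to\infty$ and $J\to\infty$, for all $M\ge M_0(\delta)$ we get
\[
\limsup\Pi\le(1+3\delta)^{3/\theta}\Big[(1+\delta)\Big(\frac{\lambda_\theta(M)}M+2\delta\Big)+\frac\delta D\Big].
\]
Thus $\limsup\Pi\le\liminf_{M\to\infty}\lambda_\theta(M)/M$.

Together with \eqref{eq:liminf}, this shows that $\lambda_\theta(M)/M$ converges to its supremum $\Lambda_\theta$, and that $\Pi\to\Lambda_\theta$. Lemma \ref{lem:aux}(c) gives $0<\Lambda_\theta<\infty$. \qed

\section{A support theorem}\label{sec:ext}

We now prove Theorem \ref{thm:supp}. Throughout this section $\theta=\frac12$ and $T=t_0N^2$.

We use one more fact about \eqref{eq:D}. By \cite[Lemma 2.1]{FUY}, the infimum is approached uniformly: for each $\varepsilon>0$ there is one local $F$ with $\chi(\rho')(D_F(\rho')-D(\rho'))\le\varepsilon$ for all densities $\rho'$. In particular $D$ is continuous on $(0,1)$.

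We cover $[0,N]$ by consecutive blocks whose lengths are adapted to the density. Let $b'$ be a constant multiple of $b$, to be chosen. If block $i$ starts at $x_i$, put
\[
r_i:=r(x_i/N),\qquad\chi_i:=\chi(r_i),\qquad n_i:=\lceil b'^2/\chi_i\rceil,\qquad q_i:=\frac{n_i^{3/2}\,r'(x_i/N)}{N\sqrt{\chi_i}},
\]
and give the block the length $Mn_i$. The $q_i$ are bounded independently of $M$, because $b=O(N^{1/3})$. A Riemann sum gives
\begin{equation}\label{eq:riem}
\sum_i\frac{D(r_i)}{n_i^2}\Big(\lambda_\theta(M)+\frac{q_i^2M}4\Big)=(1+o(1))\int_0^1D(r)\Big[\frac{\lambda_\theta(M)}M\,\frac{N\chi(r)^3}{b'^6}+\frac{(r')^2}{4N\chi(r)}\Big]dx .
\end{equation}
To prove an estimate uniformly over the blocks, it is enough to prove it along sequences of blocks for which $r_i\to r_*$ and $q_i\to q$.

Put $\Upsilon:=\log\frac{r(1-\rho)}{\rho(1-r)}$, so that $\Upsilon'=r'/\chi(r)$. On sites $1,\dots,N$, the product measure with marginals $r(y/N)$ has a density with respect to $\nu$. Summation by parts shows that, on the set $|H-H^*|\le Cb$, the logarithm of this density is
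\begin{equation}\label{eq:stat}
\sum_y\Upsilon(y/N)\big(\eta_y-r(y/N)\big)+\sum_ys(r(y/N))=N\int_0^1s(r)\,dx+O(b).
\end{equation}

\subsection{Upper bound in Theorem \ref{thm:supp}}
Take $b'=(1+\delta)b$, and let $A'$ be the tube $|H-H^*|\le b'$ on $[0,N]$. On block $i$, put $X:=(H-H^*)/\sqrt{\chi_in_i}$ in the scaled coordinate, so that $|X|\le1$ on $A'$. We repeat the proof of Proposition \ref{prop:up} on each block contained in $[0,N]$.

The measure $\upsilon$ does not involve the density. Lemma \ref{lem:le} holds with $\nu_{r_*}$ in place of $\nu$, because $r(\cdot/N)$ varies by $o(1)$ over a block. We use Lemma \ref{lem:flux} at density $r_*$, and we assume \eqref{eq:hyp} with $D(r_*)$ in place of $D$.

The only other change is in the second identity of \eqref{eq:two}. The discrete Laplacian of $H^*$ on the block is $(r'(x_i/N)+o(1))/N$, so $a_k\xi_k$ is replaced by $a_k\xi_k-q\langle1,e_k\rangle$. Thus \eqref{eq:fisher} becomes
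\[
\Big|\int\Big(\dv v-\sum_ka_k\xi_kv_k+q\langle1,\beta\rangle\Big)d\mu\Big|\le2\sqrt I\,\Big(\int|v|^2d\mu\Big)^{1/2}.
\]
The new term is a bounded functional of $v\in L^2(\mu)$. Step 3 of that proof therefore still gives $\mu=G^2\gamma$, with $\lambda_\theta(M)\le\EE_\gamma(G)<\infty$.

Put $S:=2\nabla G/G$, and let $\|\cdot\|$ be the norm of $L^2(\mu;L^2[0,M])$. Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\int\Big(\dv v-\sum_ka_k\xi_kv_k\Big)d\mu=-\int\langle S,\beta\rangle\,d\mu .
\end{equation}
Hence $\|S-q\|^2\le4I$, while $\|S\|^2=4\EE_\gamma(G)\ge4\lambda_\theta(M)$.

To bound the cross term, take $\zeta\in C_c^\infty(0,M)$ with $0\le\zeta\le1$, $\zeta=1$ on $[1,M-1]$ and $|\zeta''|\le C$. Apply \eqref{eq:ibp} with $v$ equal, on the support of $\mu$, to the constant vector of the first $K$ sine coefficients of $\zeta$. Letting $K\to\infty$ gives
\[
\int\langle S,\zeta\rangle\,d\mu=-\int\langle V,\zeta''\rangle\,d\mu .
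\]
Since $|V|\le2$, this is bounded independently of $M$. Also $|\int\langle S,1-\zeta\rangle\,d\mu|\le\sqrt2\,\|S\|$. Therefore
\[
4I\ge\|S\|^2+q^2M-C(1+\|S\|)\ge4(1-\delta)\lambda_\theta(M)+q^2M-C_\delta,
\]
where $C$ and $C_\delta$ do not depend on $M$.

Summing over the blocks, for large $N$ we obtain
\[
\lambda(A')\ge\sum_i\frac{D(r_i)}{n_i^2}\Big((1-\delta)\lambda_\theta(M)+\frac{q_i^2M}4-C_\delta\Big).
\]
By \eqref{eq:stat}, $m(A')\le Cb\exp(-N\int_0^1s(r)\,dx+O(b))$. Insert these two bounds in the first inequality of \eqref{eq:level}, and use \eqref{eq:riem}. Letting $N\to\infty$, then $M\to\infty$ and then $\delta\to0$ gives the upper bound on the probability.

\subsection{Lower bound in Theorem \ref{thm:supp}}
Take $b'=b/(1+3\delta)$. On every block put $X:=(H-H^*)/b'$, in the scaled coordinate of that block. Note that $\chi_in_i/b'^2\to1$ uniformly in $i$. Let $F$ be one corrector which is nearly optimal for all densities. On block $i$, define a probability density with respect to $\nu$ by
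\[
U_i:=\text{const}\cdot\exp\Big(\sum_y\Upsilon(y/N)\,\eta_y+\frac{\Upsilon'(x_i/N)}N\sum_y\tau_yF\Big),
\]
where both sums are restricted to the block. Put $U:=\prod_iU_i$.

The second term in the exponent is $O(n_i/N)=o(1)$. Hence $U_i\nu$ agrees, up to a factor $1+o(1)$, with the product measure of marginals $r(y/N)$. The moment bounds, the central limit theorem and the law of large numbers used in Lemma \ref{lem:block} all hold under $U_i\nu$, with limiting density $r_*$. We can therefore construct $\varphi^{(i)}_\pm$ as in that lemma, with the same $G$, $R'$ and $F$ for all blocks. We normalize these functions in $L^2(U_i\nu)$.

Since $\Upsilon$ is smooth and vanishes outside $[0,1]$, we have $U(\eta^x)/U(\eta)=1+O(1/N)$ for every $x$. At bulk sites of block $i$, more precisely,
\[
\Big(\frac{U(\eta^x)}{U(\eta)}\Big)^{1/2}-1=\chi_i^{-1/2}n_i^{-3/2}\Big[\frac{q_i}2\,(j_x+\pi_x\Gamma_F)+o(1)\Big].
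\]
Combining this with \eqref{eq:grad}, at bulk sites we get
\[
\pi_x\big(G(\tilde\xi)U_i^{1/2}\big)=-U_i^{1/2}\chi_i^{-1/2}n_i^{-3/2}\Big[(j_x+\pi_x\Gamma_F)\Big(\nabla G\Big(\frac{x-x_i}{n_i}\Big)-\frac{q_i}2G\Big)+o(1)\Big].
\]
The cosines have mean zero, so $\int_0^M\nabla G(x)\,dx=0$ and the cross term vanishes. Along a sequence of blocks, $n_i^2$ times the bulk energy of $G(\tilde\xi)U_i^{1/2}$ thus converges to
\[
D_F(r_*)\Big(\EE_\gamma(G)+\frac{q^2M}4\,\gamma[G^2]\Big).
\]
The cutoff is handled by \eqref{eq:cut}, as before. Hence the bulk energy of $\varphi_\pm^{(i)}U_i^{1/2}$ is at most
\[
D(r_i)\,n_i^{-2}\big(\lambda_\theta(M)+q_i^2M/4+2\delta M\big).
\]

Define the factors $k_i$ as in Proposition \ref{prop:low}, with $b'$ in place of $\sqrt{\chi n}$, and put $g:=U^{1/2}\prod_ik_i$. The normalization and the support argument are unchanged. The estimate at bulk sites is also unchanged, with $\varphi^{(i)}_\pm U_i^{1/2}$ in place of $\varphi^{(i)}_\pm$. At each remaining site, the factor $U^{1/2}$ adds $O(N^{-2})=O(b^{-6})$ to the earlier bound $O(b^{-6})$. Therefore, for large $M$ and then large $N$,
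\[
\EE(g)\le Cb^{-4}+\sum_in_i^{-2}\Big[(1+\delta)D(r_i)\Big(\lambda_\theta(M)+\frac{q_i^2M}4+2\delta M\Big)+\delta M\Big].
\]

There are $J=O(N/b^2)=o(N)$ blocks. By \eqref{eq:stat},
\[
\|g\|_\infty^2\le b^{-1}\exp\Big(N\int_0^1s(r)\,dx+o(N)\Big).
\]
As in Section \ref{sec:proof}, Lemma \ref{lem:kill} shows that the probability in Theorem \ref{thm:supp} is at least
\[
\exp\Big(-N\int_0^1s(r)\,dx-T\EE(g)-o(N)\Big).
\]
Use \eqref{eq:riem}, and let $N\to\infty$, then $M\to\infty$ and then $\delta\to0$. This completes the proof. \qed

\end{document}
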